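\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{esint}
\usepackage[colorlinks,citecolor=green,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Problem}[Th]{Problem}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\Rn}{\mathbb{R}^{n+1}}
\newcommand{\W}{W_{1}^{1}(\mathbb{R}^{n+1},\gamma)}

\title[Traces of weighted Sobolev spaces]{A short proof of the trace theorem for weighted Sobolev spaces on Ahlfors--David regular sets in the case $p=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Let $S\subset\Rn$ be Ahlfors--David $n$-regular and let $\gamma$ be a local Muckenhoupt $A_1$-weight. We give a short proof of Tyulenev's description of the trace-space $\W|_S$ and of his results on nonlinear and linear extension operators. The extension is one telescoping series of locally Lipschitz functions, and its norm is estimated by Fubini's theorem. The original statement needs a correction of one inequality sign. We prove the corrected statement for every value $q>1$ of its parameter and the printed statement for all but countably many $q>1$, and we show by an example that exceptional values do occur.
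\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The traces of $W_1^1(\Rn)$ to a hyperplane are exactly the integrable functions. A weight that blows up near the hyperplane forces the traces to have some smoothness, and the amount of smoothness may change from point to point. A.~I.~Tyulenev \cite{T2} recently described this effect for all local $A_1$-weights and all Ahlfors--David regular sets of codimension one. The purpose of this paper is to prove his theorem by a short and direct argument.

\subsection{The statement of the problem}
We equip Euclidean spaces with the $l_\infty$-norm $\|\cdot\|$ and write $Q_r(x):=\{y:\|y-x\|\le r\}$. For a locally integrable and almost everywhere positive function $\gamma$ on $\Rn$, $n\in\mathbb N$, put
\[
\gamma_r(x):=\int_{Q_r(x)}\gamma(y)\,dy,\qquad
\underline\gamma_r(x):=\essinf_{y\in Q_r(x)}\gamma(y),\qquad
\gamma_*(x):=\lim_{r\to+0}\underline\gamma_r(x).
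\]
We write $\gamma\in A_1^{\rm loc}(\Rn)$ (see \cite{Ry}) if there is a constant $\operatorname{C}_\gamma$ such that $\fint_Q\gamma\le \operatorname{C}_\gamma\essinf_Q\gamma$ for all cubes $Q=Q_r(x)$ of side length at most $1$. The space $\W$ consists of those $F\in W_1^{1,\rm loc}(\Rn)$ for which
\[
\|F\|_{\W}:=\int_{\Rn}\gamma(y)\bigl(|F(y)|+\|\nabla F(y)\|\bigr)\,dy<+\infty .
\]
A nonempty closed set $S\subset\Rn$ is \textit{Ahlfors--David $n$-regular} if the measure $\mu:=\mathcal H^n\lfloor_S$ satisfies
\begin{equation}\label{eq.ADR}
C_1^Sr^n\le\mu(Q_r(x))\le C_2^Sr^n\qquad(x\in S,\ 0<r\le1)
\end{equation}
with positive constants $C_1^S,C_2^S$. Outside an $\mathcal H^n$-null set, every point is a Lebesgue point of a given $F\in W_1^{1,\rm loc}(\Rn)$, see \cite[Section 4.8]{EG}. The Lebesgue values on $S$ define the \textit{trace} $F|_S$ up to a $\mu$-null set. The \textit{trace-space} $\W|_S$ is the set of all traces of elements of $\W$, normed by $\inf\{\|F\|_{\W}:F|_S=f\}$. An \textit{extension operator} is a map $\operatorname{Ext}:\W|_S\to\W$ such that $(\operatorname{Ext}f)|_S=f$ and $\|\operatorname{Ext}f\|_{\W}\le C\|f\|_{\W|_S}$ for all $f$.

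\begin{Problem}\label{Problem}
Describe the space $\W|_S$ and its norm in terms of the values of a function on $S$. Construct an extension operator, linear if possible.
\end{Problem}

\subsection{Previously known results}
We list only the work closest to ours.
\begin{itemize}
\item[\((\textbf{R1})\)] For a hyperplane and $\gamma\equiv1$ the trace-space is $L_1$ by Gagliardo's theorem \cite{Gag}; a short proof is in \cite{Mir}. Peetre \cite{P} showed that there is no linear extension operator in this case. Versions of Gagliardo's theorem for metric measure spaces are proved in \cite{MSS,Maly}.
\item[\((\textbf{R2})\)] The case of a hyperplane and an arbitrary $\gamma\in A_1^{\rm loc}(\Rn)$ was treated in \cite{T1}. For related limiting trace theorems see \cite{HWWX,Ch}.
\item[\((\textbf{R3})\)] Problem \ref{Problem} in the above generality is the subject of \cite{T2}, and we know of no other treatment. The extension operator there is built from special families of dyadic cubes and a partition of unity adapted to them. The proof relies on the combinatorics of these families, on the porosity of $S$, and on a removability theorem for Sobolev functions.
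\end{itemize}

\subsection{Main results}
Fix $q>1$. Following \cite{T2}, define for $k\in\mathbb Z$ the \textit{stopping radius}
\begin{equation}\label{eq.rk}
r_k(x):=\sup\{r\in(0,1]:\underline\gamma_{5r}(x)\ge q^k\},\qquad x\in\Rn,
\end{equation}
where $\sup\emptyset:=0$. Let $S_k:=\{x\in S:r_k(x)>0\}$. For $f\in L_1^{\rm loc}(\mu)$ and $x\in S_k$ put
\[
\mathcal E_k[f](x):=\inf_{c\in\mathbb R}\fint_{Q_{r_k(x)}(x)}|f-c|\,d\mu .
\]
The \textit{Lebesgue-type} and \textit{Besov-type} functionals are
\begin{equation}\label{eq.functionals}
\mathcal{LN}_\gamma[f]:=\int_S\gamma_1|f|\,d\mu,\qquad
\mathcal{BN}_{\gamma,q}[f]:=\sum_{k\in\mathbb Z}q^k\int_{S_k}\mathcal E_k[f]\,d\mu ,
\end{equation}
and $\mathcal N_{\gamma,q}:=\mathcal{LN}_\gamma+\mathcal{BN}_{\gamma,q}$. If $f\notin L_1^{\rm loc}(\mu)$, then $\mathcal{LN}_\gamma[f]=+\infty$ and we put $\mathcal N_{\gamma,q}[f]:=+\infty$.

\begin{Th}\label{Th.main}
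Let $\gamma\in A_1^{\rm loc}(\Rn)$, let $S\subset\Rn$ be Ahlfors--David $n$-regular, and let $q>1$.
\begin{itemize}
\item[\((\textbf{1})\)] A Borel function $f:S\to\mathbb R$ lies in $\W|_S$ if and only if $\mathcal N_{\gamma,q}[f]<+\infty$. Moreover,
\[
C^{-1}\mathcal N_{\gamma,q}[f]\le\|f\|_{\W|_S}\le C\,\mathcal N_{\gamma,q}[f],
\]
where $C$ depends only on $n$, $\operatorname{C}_\gamma$, $q$, $C_1^S$ and $C_2^S$.
\item[\((\textbf{2})\)] There is an extension operator $\W|_S\to\W$, nonlinear in general.
\end{itemize}
The same is true if the sign $\ge$ in \eqref{eq.rk} is replaced by $>$.
\end{Th}

The same construction gives the second main result of \cite{T2}.

\begin{Th}\label{Th.linear}
If, in addition, $\gamma_*(x)=+\infty$ for all $x\in S$, then there is a linear extension operator $\W|_S\to\W$.
\end{Th}

Theorem \ref{Th.main} differs from the printed statement of \cite{T2} in one detail. There the radii are given by \eqref{eq.rk}, but the integrals in $\mathcal{BN}_{\gamma,q}$ are taken over the sets
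\[
S^k(q):=\{x\in S:\gamma_*(x)>q^k\}\subset S_k .
\]
Denote the resulting analogue of $\mathcal N_{\gamma,q}$ by $\mathcal N^\circ_{\gamma,q}$. Assertion (1) is stated in \cite{T2} for $\mathcal N^\circ_{\gamma,q}$ and all sufficiently large $q$. If the sign in \eqref{eq.rk} is made strict, then $S_k=S^k(q)$, and Theorem \ref{Th.main} is exactly that statement, now for every $q>1$. If the sign is left as printed, the statement can fail, but only for exceptional $q$.

\begin{Th}\label{Th.printed}
Let $r_k$ be given by \eqref{eq.rk} with the sign $\ge$.
\begin{itemize}
\item[\((\textbf{1})\)] Theorem \ref{Th.main} holds with $\mathcal N^\circ_{\gamma,q}$ in place of $\mathcal N_{\gamma,q}$ whenever $\mu(\{\gamma_*=q^k\})=0$ for all odd $k$. Given $S$ and $\gamma$, this condition excludes at most countably many $q>1$.
\item[\((\textbf{2})\)] For $S=\mathbb R^n\times\{0\}$ there are $\gamma\in A_1^{\rm loc}(\Rn)$ and $f\notin\W|_S$ such that $\mathcal N^\circ_{\gamma,q}[f]<+\infty$ for all $q=2^m$, $m\in\mathbb N$.
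\end{itemize}
\end{Th}

Our proof starts from the observation that $r_k$ is a Lipschitz function. We enlarge it slightly to a positive Lipschitz function $\rho_k$, and let $M_{\rho_k}[f](y)$ be a weighted mean of $f$ over the part of $S$ within distance $\rho_k(y)$ of $y$. The extension is
\[
F=M_1[f]+\sum_{k\in\mathbb Z}\Bigl(M_{\rho_{k+1}}[f]\,M_{\rho_k}[1]-M_{\rho_{k+1}}[1]\,M_{\rho_k}[f]\Bigr).
\]
On $S$ we have $M_{\rho_k}[1]=1$, so the series telescopes to $f$. Off $S$, the $k$-th term depends only on differences of values of $f$, and it is supported where the averages of $\gamma$ are at most $Cq^k$. The series converges absolutely in $\W$, so the question of removability of $S$ does not arise. None of the tools listed in (\textbf{R3}) is needed.

Several ideas are borrowed. The functionals, the stopping radii and the summation over levels in Proposition \ref{Prop.direct} come from \cite{T2}. Summing extensions over rapidly decreasing scales that depend on $f$ is Gagliardo's device \cite{Gag,Mir}, which is also used in \cite{MSS,Maly,T1,T2}. Averaging with a variable radius is classical, see \cite{Bur,HPR}. Telescoping over consecutive level sets and multiplying the two corresponding partitions of unity is familiar from the atomic decomposition of Hardy spaces \cite[Chapter III]{St}; the terms of our series are a continuous analogue of this.

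\section{Preliminaries}

Until the end of Section \ref{ss.final} the following data are fixed:
\begin{itemize}
\item[\((\text{D.1})\)] a weight $\gamma\in A_1^{\rm loc}(\Rn)$ and a number $q>1$;
\item[\((\text{D.2})\)] an Ahlfors--David $n$-regular set $S\subset\Rn$, with $\mu=\mathcal H^n\lfloor_S$.
\end{itemize}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n,\operatorname{C}_\gamma,q,C_1^S,C_2^S$. For $Q=Q_r(x)$ we put $cQ:=Q_{cr}(x)$.

\subsection{Cubes and gauges}
Split $Q_r(y)$ into $8^{n+1}$ equal cubes. Each of them that meets $S$ lies in some $Q_{r/4}(x)$ with $x\in S$. Hence
\begin{equation}\label{eq.upper}
\mu(Q_r(y))\lesssim r^n\qquad(y\in\Rn,\ 0<r\le4).
\end{equation}

\begin{Def}
A gauge is a $\frac15$-Lipschitz function $\rho:\Rn\to[0,1]$. It is positive if it vanishes nowhere.
\end{Def}

Every gauge satisfies
\begin{equation}\label{eq.slow}
\tfrac12\rho(x)\le\rho(y)\le2\rho(x)\qquad\text{whenever}\quad\|x-y\|\le2\rho(x).
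\end{equation}
For fixed $y$, all such $x$ lie in $Q_{4\rho(y)}(y)$. Thus \eqref{eq.upper} and \eqref{eq.slow} give
\begin{equation}\label{eq.fubini}
\int_{\{x:\ \rho(x)>0,\ \|x-y\|\le2\rho(x)\}}\frac{d\mu(x)}{\rho(x)^n}\lesssim\chi_{\{\rho>0\}}(y),\qquad y\in\Rn.
\end{equation}

\subsection{Weights}
The $A_1$-condition extends to larger cubes:
\begin{equation}\label{eq.A1}
\gamma_r(x)\lesssim r^{n+1}\underline\gamma_r(x)\qquad(x\in\Rn,\ 0<r\le6).
\end{equation}
Indeed, cover $Q_r(x)$ by its $23^{n+1}$ subcubes of side $r/6$ with vertices on a grid of step $r/12$. If two of them, $P$ and $P'$, share half of their volume, then $\essinf_P\gamma\le\fint_{P\cap P'}\gamma\le2\operatorname{C}_\gamma\essinf_{P'}\gamma$. So all these essential infima are comparable to the least one, which is $\underline\gamma_r(x)$. Summing the $A_1$-conditions for the subcubes gives \eqref{eq.A1}.

In particular, $\gamma$ is locally essentially bounded away from zero. Therefore $\W$ is complete.

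\subsection{Sobolev functions}
We use the following classical unweighted inequality (\cite[Section 1.4.2]{Maz}, \cite{MZ}). If a Radon measure $\nu$ on $\Rn$ satisfies $\nu(Q_t(y))\le Lt^n$ for all $y$ and all $t>0$, then
\begin{equation}\label{eq.MZ}
\int|u|\,d\nu\le C(n)L\int_{\Rn}\|\nabla u\|\,dy\qquad\text{for all}\quad u\in C_0^\infty(\Rn).
\end{equation}

\begin{Lm}\label{Lm.trace}
Let $F\in W_1^{1,\rm loc}(\Rn)$, $f=F|_S$, and $Q=Q_r(x)$ with $x\in\Rn$, $0<r\le1$. Then
\[
\int_Q|f|\,d\mu\lesssim\int_{2Q}\Bigl(\frac{|F|}{r}+\|\nabla F\|\Bigr)dy,\qquad
\inf_{c\in\mathbb R}\int_Q|f-c|\,d\mu\lesssim\int_{2Q}\|\nabla F\|\,dy .
\]
\end{Lm}

\begin{proof}
Take a smooth $\varphi$ supported in $2Q$ with $0\le\varphi\le1$, $\varphi=1$ on $\frac32Q$ and $\|\nabla\varphi\|\lesssim1/r$. By \eqref{eq.upper} we may apply \eqref{eq.MZ} to $\nu=\mu\lfloor_Q$ and the mollifications of $\varphi F$. These converge to $f$ at the Lebesgue points of $F$ in $Q\cap S$, so Fatou's lemma gives the first estimate. For the second, apply the first to $F-\fint_{2Q}F$ and use the Poincar\'e inequality on $2Q$.
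\end{proof}

\section{Analysis of the functionals}

\subsection{Stopping radii}
The next lemma and its proof are valid for either sign in \eqref{eq.rk}.

\begin{Lm}\label{Lm.radii}
The functions $r_k$, $k\in\mathbb Z$, have the following properties:
\begin{itemize}
\item[\((1)\)] $r_k$ is a gauge, $r_{k+1}\le r_k$, and for each $x$ we have $r_k(x)=1$ if $-k$ is large enough;
\item[\((2)\)] $\gamma\ge q^k$ almost everywhere on $\{r_k>0\}$;
\item[\((3)\)] if $0<t<1$ and $t\ge r_k(y)$, then $\gamma_t(y)\lesssim q^kt^{n+1}$.
\end{itemize}
\end{Lm}

\begin{proof}
If $r<r_k(x)$ and $r':=r-\|x-y\|/5>0$, then $Q_{5r'}(y)\subset Q_{5r}(x)$, whence $r_k(y)\ge r'$. So $r_k$ is $\frac15$-Lipschitz. The rest of (1) is clear, since $\underline\gamma_5(x)>0$. Each point of $\{r_k>0\}$ has a neighborhood in which $\gamma\ge q^k$ almost everywhere, and this gives (2). In (3), the number $s:=\min\{1,6t/5\}$ exceeds $r_k(y)$, so $\underline\gamma_{6t}(y)\le\underline\gamma_{5s}(y)\le q^k$. It remains to apply \eqref{eq.A1} to $Q_{6t}(y)$.
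\end{proof}

\subsection{Averaged differences}
For a gauge $\rho$ and $f\in L_1^{\rm loc}(\mu)$ put
\[
\Delta_\rho[f](x):=\frac1{\rho(x)^n}\int_{Q_{\rho(x)/2}(x)}|f(x)-f(z)|\,d\mu(z),\qquad
\mathcal D_\rho[f]:=\int_S\Delta_\rho[f]\,d\mu,
\]
with $\Delta_\rho[f](x):=0$ if $\rho(x)=0$.

\begin{Lm}\label{Lm.DE}
For all $k\in\mathbb Z$ and $f\in L_1^{\rm loc}(\mu)$ we have $\mathcal D_{r_k}[f]\lesssim\int_{S_k}\mathcal E_k[f]\,d\mu$.
\end{Lm}

\begin{proof}
Write $r=r_k$. By the triangle inequality and \eqref{eq.ADR}, for $w\in S_k$,
\[
\frac1{r(w)^{2n}}\int_{Q_{r(w)}(w)}\int_{Q_{r(w)}(w)}|f(x)-f(z)|\,d\mu(z)\,d\mu(x)\lesssim\mathcal E_k[f](w).
\]
Integrate over $w\in S_k$ and change the order of integration. Let $x\in S_k$ and $z\in Q_{r(x)/2}(x)$. Every $w\in S\cap Q_{r(x)/4}(x)$ satisfies $\frac34r(x)\le r(w)\le2r(x)$, so that $w\in S_k$ and $x,z\in Q_{r(w)}(w)$. These $w$ form a set of measure $\gtrsim r(x)^n$. Hence $|f(x)-f(z)|$ appears on the left with a coefficient $\gtrsim r(x)^{-n}$.
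\end{proof}

The following lemma is the only source of nonlinearity.

\begin{Lm}\label{Lm.small}
For every $f\in L_1^{\rm loc}(\mu)$ and $\eta>0$ there is a positive gauge $\varepsilon$ with $\mathcal D_\varepsilon[f]\lesssim\eta$.
\end{Lm}

\begin{proof}
Choose $g\in C(\Rn)$ with $\|f-g\|_{L_1(\mu)}\le\eta$ (approximate $f$ on bounded sets with summable errors and glue the approximations). By \eqref{eq.upper} and \eqref{eq.fubini}, $\mathcal D_\varepsilon[f-g]\lesssim\eta$ for every gauge $\varepsilon$. The set
\[
\Gamma:=\{(x,z)\in\Rn\times\Rn:|g(x)-g(z)|\ge\eta e^{-\|x\|}\}
\]
is closed and misses the diagonal. So $\varepsilon(x):=\min\{1,\frac15\operatorname{dist}((x,x),\Gamma)\}$ is a positive gauge, and $(x,z)\notin\Gamma$ for $z\in Q_{\varepsilon(x)}(x)$. By \eqref{eq.upper}, $\mathcal D_\varepsilon[g]\lesssim\eta\int e^{-\|x\|}\,d\mu(x)\lesssim\eta$.
\end{proof}

\section{Extension operators}

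\subsection{Averages with a variable radius}
Let $\rho$ be a positive gauge and $c_0:=C_1^S/(2\cdot20^n)$. For $x,y\in\Rn$ put
\[
h(y,x):=\bigl(\rho(y)-10\|x-y\|\bigr)_+,\qquad
H(y):=\max\Bigl\{\int h(y,x)\,d\mu(x),\ c_0\rho(y)^{n+1}\Bigr\}.
\]
For $f\in L_1^{\rm loc}(\mu)$ define
\[
K_\rho(y,x):=\frac{h(y,x)}{H(y)},\qquad M_\rho[f](y):=\int K_\rho(y,x)f(x)\,d\mu(x).
\]
Note that $K_\rho(y,\cdot)$ depends on $\rho$ only through the number $\rho(y)$. We write $M_1$ when $\rho\equiv1$.

\begin{Lm}\label{Lm.kernel}
We have $M_\rho[1]=1$ on $S$. If $y\in\Rn$ and $\|y'-y\|\le\rho(y)/50$, then, for all $x$,
\[
0\le K_\rho(y',x)\lesssim\frac{\chi_{Q_{\rho(y)/8}(y)}(x)}{\rho(y)^n},\qquad
|K_\rho(y',x)-K_\rho(y,x)|\lesssim\|y'-y\|\,\frac{\chi_{Q_{\rho(y)/8}(y)}(x)}{\rho(y)^{n+1}} .
\]
In particular, $M_\rho[f]$ is locally Lipschitz on $\Rn$.
\end{Lm}

\begin{proof}
Since $h(y,\cdot)\ge\rho(y)/2$ on $Q_{\rho(y)/20}(y)$, \eqref{eq.ADR} gives $\int h(y,x)\,d\mu(x)\ge c_0\rho(y)^{n+1}$ for $y\in S$. This proves the first claim. For $y'$ as in the statement, $h(y',\cdot)$ is at most $2\rho(y)$ and vanishes outside $Q_{\rho(y)/8}(y)$. Also, $h(\cdot,x)$ is $11$-Lipschitz. Hence $H(y')\gtrsim\rho(y)^{n+1}$ and, by \eqref{eq.upper}, $|H(y')-H(y)|\lesssim\rho(y)^n\|y'-y\|$. Both estimates for the quotient $h/H$ follow.
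\end{proof}

\subsection{The main estimate}
For positive gauges $\rho,\sigma$ consider the locally Lipschitz function
\[
G_{\rho,\sigma}[f]:=M_\rho[f]\,M_\sigma[1]-M_\rho[1]\,M_\sigma[f].
\]
It equals $M_\rho[f]-M_\sigma[f]$ on $S$, and at every $y\in\Rn$
\begin{equation}\label{eq.G}
G_{\rho,\sigma}[f](y)=\iint K_\rho(y,x)K_\sigma(y,z)\bigl(f(x)-f(z)\bigr)\,d\mu(z)\,d\mu(x).
\end{equation}

\begin{Prop}\label{Prop.key}
Let $\lambda>0$. Suppose that $\gamma_t(y)\le\lambda t^{n+1}$ whenever $\rho(y)\ne\sigma(y)$ and $t=\min\{\rho(y),\sigma(y)\}$. Then, for every $f\in L_1^{\rm loc}(\mu)$,
\[
\|G_{\rho,\sigma}[f]\|_{\W}\lesssim\lambda\bigl(\mathcal D_\rho[f]+\mathcal D_\sigma[f]\bigr).
\]
\end{Prop}

\begin{proof}
Put $G:=G_{\rho,\sigma}[f]$. On the set $\{\rho=\sigma\}$ we have $G=0$, and hence $\nabla G=0$ almost everywhere. Interchanging $\rho$ and $\sigma$ only changes the sign of $G$. So it suffices to estimate the integral over $\Omega:=\{\rho<\sigma\}$.

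\textit{Step 1.} Let $G$ be differentiable at $y\in\Omega$. By \eqref{eq.G} and Lemma \ref{Lm.kernel},
\[
|G(y)|+\|\nabla G(y)\|\lesssim\frac1{\rho(y)^{n+1}\sigma(y)^n}\int_{Q_{\rho(y)/8}(y)}\int_{Q_{\sigma(y)/8}(y)}|f(x)-f(z)|\,d\mu(z)\,d\mu(x).
\]
For these $x$ and $z$, \eqref{eq.slow} gives $\sigma(x)\le2\sigma(y)$ and $\|x-z\|\le\sigma(y)/4\le\sigma(x)/2$. Therefore
\[
|G(y)|+\|\nabla G(y)\|\lesssim\frac1{\rho(y)^{n+1}}\int_{Q_{\rho(y)/8}(y)}\Delta_\sigma[f]\,d\mu .
\]

\textit{Step 2.} Put $Y(x):=\{y\in\Omega:\|x-y\|\le\rho(y)/8\}$. By Step 1 and Fubini's theorem,
\[
\int_\Omega\gamma\bigl(|G|+\|\nabla G\|\bigr)\,dy\lesssim\int_S\Delta_\sigma[f](x)\Bigl(\int_{Y(x)}\frac{\gamma(y)}{\rho(y)^{n+1}}\,dy\Bigr)d\mu(x).
\]
If $Y(x)$ is nonempty, take $y_0\in Y(x)$ and put $t:=\rho(y_0)$. By \eqref{eq.slow}, $t/4\le\rho\le4t$ on $Y(x)$, and hence $Y(x)\subset Q_t(y_0)$. So the inner integral is at most $(4/t)^{n+1}\gamma_t(y_0)\le4^{n+1}\lambda$.
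\end{proof}

\section{Proofs of the main results}

\subsection{The direct trace theorem}

\begin{Prop}\label{Prop.direct}
If $F\in\W$ and $f=F|_S$, then $\mathcal N_{\gamma,q}[f]\lesssim\|F\|_{\W}$.
\end{Prop}

\begin{proof}
For $m\in\mathbb Z^{n+1}$ and $x\in Q_1(m)$ we have $\gamma_1(x)\le\gamma_2(m)\lesssim\underline\gamma_2(m)$ by \eqref{eq.A1}. So Lemma \ref{Lm.trace} gives
\[
\mathcal{LN}_\gamma[f]\lesssim\sum_{m}\underline\gamma_2(m)\int_{Q_2(m)}\bigl(|F|+\|\nabla F\|\bigr)\,dy\lesssim\|F\|_{\W}.
\]
By the same lemma, \eqref{eq.ADR} and \eqref{eq.fubini},
\[
\int_{S_k}\mathcal E_k[f]\,d\mu\lesssim\int_{S_k}\frac1{r_k(x)^n}\int_{Q_{2r_k(x)}(x)}\|\nabla F(y)\|\,dy\,d\mu(x)\lesssim\int_{\{r_k>0\}}\|\nabla F\|\,dy .
\]
Multiply by $q^k$ and sum over $k$. By Lemma \ref{Lm.radii}(2), $\sum_kq^k\chi_{\{r_k>0\}}\le\frac q{q-1}\gamma$ almost everywhere. Hence $\mathcal{BN}_{\gamma,q}[f]\lesssim\|F\|_{\W}$.
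\end{proof}

\subsection{The inverse trace theorem}

\begin{Prop}\label{Prop.inverse}
Let $\rho_k\ge r_k$, $k\in\mathbb Z$, be positive gauges, and let $f\in L_1^{\rm loc}(\mu)$ satisfy
\[
\Sigma:=\mathcal{LN}_\gamma[f]+\sum_{k\in\mathbb Z}q^k\mathcal D_{\rho_k}[f]<+\infty .
\]
Then the series
\begin{equation}\label{eq.Ext}
F:=M_1[f]+\sum_{k\in\mathbb Z}G_{\rho_{k+1},\rho_k}[f]
\end{equation}
converges absolutely in $\W$. Moreover, $\|F\|_{\W}\lesssim\Sigma$ and $F|_S=f$.
\end{Prop}

\begin{proof}
\textit{Step 1.} By Lemma \ref{Lm.kernel}, $|M_1[f](y)|+\|\nabla M_1[f](y)\|\lesssim\int_{Q_1(y)}|f|\,d\mu$ for almost every $y$. Fubini's theorem gives $\|M_1[f]\|_{\W}\lesssim\mathcal{LN}_\gamma[f]$.

If $\rho_{k+1}(y)\ne\rho_k(y)$, then the smaller value $t$ satisfies $r_{k+1}(y)\le t<1$. So $\gamma_t(y)\lesssim q^{k}t^{n+1}$ by Lemma \ref{Lm.radii}(3), and Proposition \ref{Prop.key} yields
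\[
\|G_{\rho_{k+1},\rho_k}[f]\|_{\W}\lesssim q^{k}\bigl(\mathcal D_{\rho_{k+1}}[f]+\mathcal D_{\rho_k}[f]\bigr).
\]
This proves the convergence and the norm estimate.

\textit{Step 2.} Let $F_N$ be the partial sum of \eqref{eq.Ext} over $-N\le k<N$. It is continuous, so its trace is its restriction to $S$:
\[
F_N(x)=M_1[f](x)-M_{\rho_{-N}}[f](x)+M_{\rho_N}[f](x),\qquad x\in S.
\]
For fixed $x$ and large $N$ we have $\rho_{-N}(x)=1$ by Lemma \ref{Lm.radii}(1), and the first two terms cancel. By Lemma \ref{Lm.kernel}, $|M_{\rho_N}[f](x)-f(x)|\lesssim\Delta_{\rho_N}[f](x)$. The right-hand side tends to zero $\mu$-almost everywhere, because $\sum_{N\ge0}\mathcal D_{\rho_N}[f]<+\infty$. Thus $F_N|_S\to f$ $\mu$-almost everywhere. On the other hand, $F_N|_S\to F|_S$ in $L_1(\gamma_1\mu)$ by Proposition \ref{Prop.direct}. Hence $F|_S=f$.
\end{proof}

\subsection{Final arguments}\label{ss.final}
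We apply Proposition \ref{Prop.inverse} with $\rho_k:=\max\{r_k,\varepsilon_k\}$ for suitable gauges $\varepsilon_k$. At each point of $S$, the function $\Delta_{\rho_k}[f]$ equals $\Delta_{r_k}[f]$ or $\Delta_{\varepsilon_k}[f]$. So Lemma \ref{Lm.DE} gives
\begin{equation}\label{eq.Sigma}
\Sigma\lesssim\mathcal N_{\gamma,q}[f]+\sum_{k\in\mathbb Z}q^k\mathcal D_{\varepsilon_k}[f].
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th.main}]
Necessity and the lower bound for the trace norm follow from Proposition \ref{Prop.direct}. Conversely, let $\mathcal N_{\gamma,q}[f]<+\infty$. If $\mathcal N_{\gamma,q}[f]=0$, then $f=0$ and we take $F=0$. Otherwise Lemma \ref{Lm.small} provides positive gauges $\varepsilon_k$ with $q^k\mathcal D_{\varepsilon_k}[f]\lesssim2^{-|k|}\mathcal N_{\gamma,q}[f]$. By \eqref{eq.Sigma} and Proposition \ref{Prop.inverse}, the function \eqref{eq.Ext} satisfies $F|_S=f$ and $\|F\|_{\W}\lesssim\mathcal N_{\gamma,q}[f]$. This proves (1), and the map $f\mapsto F$ is the operator required in (2). The radii entered the argument only through Lemma \ref{Lm.radii}, so both signs in \eqref{eq.rk} are covered.
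\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.linear}]
Now $r_k>0$ on $S$ for every $k$. Take $\varepsilon_k:=\min\{1,\frac15\operatorname{dist}(\cdot,S)\}$. Then $\rho_k$ is a positive gauge and $\mathcal D_{\varepsilon_k}[f]=0$. By \eqref{eq.Sigma} and Propositions \ref{Prop.direct} and \ref{Prop.inverse}, formula \eqref{eq.Ext} defines an extension operator. It is linear because the gauges do not depend on $f$.
\end{proof}

\subsection{The functional $\mathcal N^\circ_{\gamma,q}$}

\begin{proof}[Proof of Theorem \ref{Th.printed}(1)]
Since $\mathcal N^\circ_{\gamma,q}\le\mathcal N_{\gamma,q}$, only sufficiency and the upper bound for the trace norm need proof. The stopping radii for the weight $\gamma/q$ and the parameter $q^2$ are the $r_k$ with odd $k$. For such $k$ the set $S_k\setminus S^k(q)\subset\{\gamma_*=q^k\}$ is $\mu$-null. Therefore
\[
q\,\mathcal N_{\gamma/q,q^2}[f]=\mathcal{LN}_\gamma[f]+\sum_{k\ \rm odd}q^k\int_{S_k}\mathcal E_k[f]\,d\mu\le\mathcal N^\circ_{\gamma,q}[f],
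\]
and we apply Theorem \ref{Th.main} to $\gamma/q$ and $q^2$. Finally, $\gamma_*$ is lower semicontinuous and $\mu$ is $\sigma$-finite, so $\mu(\{\gamma_*=t\})>0$ for at most countably many $t$. Each such $t$ and each odd $k$ exclude at most one $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.printed}(2)]
For $i\in\mathbb N$ put $\ell_i:=4^{-i^2}$ and $B_i:=\operatorname{int}Q_{\ell_i}(0)$. Define
\[
\gamma:=1+\sum_{i\ge1}2^{i-1}\chi_{B_i},\qquad
f(x):=\operatorname{sign}(x_1)\sum_{i\ge1}\frac{\chi_{B_i}(x)}{2^i\mu(B_i)}\quad(x\in S),
\]
with $f(0):=0$. Then $\gamma=2^i$ on $B_i\setminus B_{i+1}$, $\gamma_*=\gamma$, and $\|f\|_{L_1(\mu)}=1$.

\textit{Step 1: $\gamma\in A_1^{\rm loc}(\Rn)$.} Let $Q$ be a cube and $\essinf_Q\gamma=2^i$, $i\ge0$. Then $Q\not\subset B_{i+1}$. If $Q$ meets some $B_j$ with $j\ge i+2$, its side length is therefore at least $\ell_{i+1}/2$. Since $\ell_{j+1}\le\ell_j/4$ for all $j$, we get
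\[
\fint_Q\gamma\le2^{i+1}+\sum_{j\ge i+2}2^{j-1}\Bigl(\frac{4\ell_j}{\ell_{i+1}}\Bigr)^{n+1}\le6\cdot2^i .
\]

\textit{Step 2: $\mathcal N^\circ_{\gamma,q}[f]<+\infty$ for $q=2^m$.} The function $\gamma_1$ is bounded, so $\mathcal{LN}_\gamma[f]<+\infty$. For $k\le0$ we have $r_k\equiv1$ and $\int_S\mathcal E_k[f]\,d\mu\lesssim1$, so these $k$ contribute a finite sum. Let $k\ge1$ and $i:=mk$. Then $S^k(q)=S\cap B_{i+1}$. On this set $r_k\ge\ell_i/10$, and so $\mathcal E_k[f]\lesssim\ell_i^{-n}$. Consequently,
\[
q^k\int_{S^k(q)}\mathcal E_k[f]\,d\mu\lesssim2^i\Bigl(\frac{\ell_{i+1}}{\ell_i}\Bigr)^n\le2^{-i},
\]
which is summable in $k$.

\textit{Step 3: $f$ is not a trace.} Suppose that $f=F|_S$ with $F\in\W$. Let $Q:=Q_{\ell_i}(0)$ with $i\ge2$, so that $2Q\subset B_{i-1}$. Since $f$ is odd, Lemma \ref{Lm.trace} gives
\[
2^{-i}\le\int_Q|f|\,d\mu=\inf_{c\in\mathbb R}\int_Q|f-c|\,d\mu\lesssim\int_{B_{i-1}}\|\nabla F\|\,dy\le2^{1-i}\int_{B_{i-1}}\gamma\|\nabla F\|\,dy .
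\]
The last integral tends to zero as $i\to\infty$, which is a contradiction.
\end{proof}

\end{document}
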